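\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbf F}
\newcommand{\I}{\mathrm I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Wasserstein bounds from second order Stein operators\\ without Stein factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

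\begin{document}
\maketitle

\begin{abstract}
We bound the Wasserstein distance between two distributions on $\R^d$ by the $L^2$ distance between the coefficients of their second order Stein operators. The bound is linear and free of the dimension, and no Stein equation is solved. The operator of the target may be non-reversible and may have a variable, unbounded or degenerate diffusion matrix; it needs only Lipschitz coefficients and exponential Wasserstein decay. The other operator need not be elliptic, so that indefinite Stein kernels are allowed. As an application we compare Stein kernels with those of Student distributions, for all degrees of freedom that give a finite variance. For the score operator, the Lipschitz assumption can be replaced by a lower bound on the Hessian of the potential. We treat in this way non-convex targets with a log-Sobolev constant, and all log-concave targets. For the latter, the 1-Wasserstein distance is at most a universal multiple of $\sqrt{C_P}\,(S+S^2)$, where $C_P$ is the Poincar\'e constant and $S$ the Stein discrepancy, and the quadratic term cannot be removed.
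\end{abstract}

\section{Introduction}

Stein's method compares a distribution $P_2$ with a target $P_1$ by testing $P_2$ against an operator whose range has mean zero under $P_1$. In the multivariate density method of Mijoule, Rai\v c, Reinert and Swan \cite{MRRS}, each distribution $P_i$, with density $p_i$, is given an operator
\[
 \A_i g=\ip{b_i}{\nabla g}+\ip{\F_i}{\nabla^2g}_{\HS},\qquad b_i=\operatorname{div}(p_i\F_i)/p_i,
\]
where the matrix field $\F_i$ can be chosen freely. The choice $\F_i=\I_d$ gives the score operator, and a Stein kernel gives a linear drift. Their main comparison result \cite[Theorem 5.1]{MRRS} assumes nested supports, and that the Stein equation $\A_1g=h-\E_{P_1}h$ has a suitable solution for each 1-Lipschitz $h$. It then bounds $\W_1(P_1,P_2)$ by the supremum of $|\E_{P_2}(\A_1-\A_2)g|$ over these solutions, plus a boundary term. To turn this into an estimate one needs \emph{Stein factors}, that is, bounds on $\nabla g$ and $\nabla^2g$.

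The second order factor is the difficult one. The bounds in \cite{MG,GDVM,FSX} require control of higher derivatives of the coefficients. For the standard Gaussian target, Ledoux, Nourdin and Peccati \cite{LNP} proved that $\W_2$ is at most the $L^2$ distance from any Stein kernel to $\I_d$. Their extension to other targets needs a condition on the third iterated gradient $\Gamma_3$. Cheng, Thalmaier and Wang \cite{CTW} replace this by Hessian estimates which involve the third derivatives of $\log p_1$.

If $\F_2$ is positive semidefinite, Stein factors can be avoided by coupling two diffusions. For Lipschitz coefficients this gives a bound linear in $\F_2^{1/2}-\F_1^{1/2}$; see Fathi and Mikulincer \cite{FM}, who describe such estimates as folklore. But in dimension $d\ge2$ Stein kernels need not be positive. No positivity is provided by the construction of \cite{CFP} or by Malliavin calculus, and the Gaussian kernels $\boldsymbol\tau_\delta$ of \cite{MRRS} are indefinite for $1<\delta<2$. There is then no second diffusion to couple. The aim of this paper is to obtain a comparison theorem which needs neither Stein factors nor positivity.

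\subsection{Comparing operators without a Stein equation}

Let $\F_1=\sigma\sigma^T$, with $b_1$ and $\sigma$ Lipschitz, and suppose for the moment that $\F_1$ is invertible. Put
\[
 B^2=\E_{P_2}\|b_2-b_1\|^2,\qquad S^2=\E_{P_2}\|(\F_2-\F_1)\F_1^{-1/2}\|_{\HS}^2 .
\]
Our main result, Theorem \ref{th:main}, shows that if the diffusion generated by $\A_1$ forgets its starting point at rate $Ae^{-\rho t}$ in $\W_q$, where $q=1$ or $2$, then
\begin{equation}\label{eq:intro}
 \W_q(P_1,P_2)\le\frac{12A}{\rho}\bigl(B+2\sqrt L\,S\bigr).
\end{equation}
Here $L$ depends only on $\rho$ and the Lipschitz constants. No ellipticity constant appears, $\F_2$ is arbitrary, and neither distribution needs a density. For contractive diffusions the theorem gives a finer bound, which contains the Gaussian inequality of \cite{LNP} with its optimal constant.

For the score operator of $p_1=e^{-V}$ we remove the Lipschitz assumption. The potential may be non-smooth, the support may be any convex domain, and only a lower bound on $\nabla^2V$ is used. Theorem \ref{th:score} gives a linear bound on $\W_2$ for every such target with a log-Sobolev constant. For an arbitrary log-concave target and $b_2=-\nabla V$ it gives
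\[
 \W_1(P_1,P_2)\le C\sqrt{C_P}\,(S+S^2),
\]
and Example \ref{ex:sharp} shows that the term $S^2$ is needed.

Our bounds involve $L^2$ norms, whereas Stein factors, when they exist, give $L^1$ norms. In particular we do not recover the $L^1$ bound of \cite{MRRS} for Gaussian targets.

In place of a solution of the Stein equation we use a transport potential between $P_2$ and $P_1$. Brenier potentials have been used as test functions for Fokker--Planck equations by Bolley, Gentil and Guillin \cite{BGG}. Their Hessian is unbounded above, and so cannot be paired with an indefinite $\F_2$. We use instead the barycentric weak transport of Gozlan, Roberto, Samson and Tetali \cite{GRST}, whose potentials have Lipschitz gradients by the theorem of Gozlan and Juillet \cite{GJ}. The coupling is then no longer given by a map, and the main task is to control the error caused by its conditional variance.

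\subsection{Overview of the paper}

Section \ref{sec:not} fixes the notations. Section \ref{sec:gen} constructs the test function (Section \ref{sec:test}) and proves \eqref{eq:intro}, with applications to Stein kernels (Section \ref{sec:bounds}). Section \ref{sec:score} is devoted to the score operator, first for strongly log-concave targets (Section \ref{sec:strong}) and then under a log-Sobolev or Poincar\'e condition (Section \ref{sec:loc}).

\section{Notations and Stein pairs}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\|\xi\|_2$ for the corresponding $L^2$ norm of a random vector or matrix $\xi$. For a vector field $u$ we set $(\nabla u)_{ij}=\partial_ju_i$. Expectation under $P_i$ is $\E_i$, and $\W_q$ is the $q$-Wasserstein distance. Throughout, $P_2$ has a finite second moment.

Let $\Omega\subseteq\R^d$ be open and convex, with $P_2(\Omega)=1$. A vector field $u$ on $\R^d$ is \emph{inward} if $\ip{u(x)}{n}\le0$ for each $x\in\partial\Omega$ and each outer normal $n$ at $x$.

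\begin{definition}[Stein pair]
A vector field $b_2$ and a matrix field $\F_2$, such that $(1+\|x\|)b_2$ and $\F_2$ are $P_2$-integrable, form a \emph{Stein pair} for $P_2$ on $\Omega$ if
\begin{equation}\label{eq:pair}
 \E_2\bigl[\ip{b_2}{u}+\ip{\F_2}{\nabla u}_{\HS}\bigr]\le0
\end{equation}
for all inward, compactly supported $u$ of class $\mathcal C^1$.
\end{definition}

When $\Omega=\R^d$, \eqref{eq:pair} is an equality. Subject to integrability, it holds with $b_2=\operatorname{div}(p_2\F_2)/p_2$ whenever $p_2\F_2$, extended by zero, belongs to $W^{1,1}_{\rm loc}(\R^d)$. The inequality also admits the boundary term which arises when $\F_2=\I_d$ and $p_2$ does not vanish on $\partial\Omega$. We use two consequences of the definition.
\begin{enumerate}
\item If $g$ is smooth, with bounded Hessian and inward gradient, then $\E_2\A_2g\le0$. To see this take $u=\chi(\cdot/n)\nabla g$, with $\chi\ge0$ a cut-off function, and use dominated convergence.
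\item Let $\F_2\in L^2(P_2)$, and let $\zeta\ge0$ be $\mathcal C^1$ and bounded, with bounded gradient and $\E_2\zeta>0$. Replacing $u$ by $\zeta u$ shows that
\begin{equation}\label{eq:weight}
 (b_2+\F_2\nabla\log\zeta,\ \F_2)\ \text{ is a Stein pair for }\ \zeta P_2/\E_2\zeta .
\end{equation}
\end{enumerate}

\section{Comparing second order operators in Wasserstein distance}\label{sec:gen}

In this section $\Omega=\R^d$. The field $b_1\colon\R^d\to\R^d$ is Lipschitz, $\sigma\colon\R^d\to\R^{d\times m}$ is $\ell$-Lipschitz for the Hilbert--Schmidt norm, and $\F_1=\sigma\sigma^T$. Then $\A_1$ generates the semigroup $(\mathsf P_t)$ of
\begin{equation}\label{eq:sde}
 \mathrm dY_t=b_1(Y_t)\dl t+\sqrt2\,\sigma(Y_t)\dl\mathbb B_t ,
\end{equation}
where $\mathbb B$ is a Brownian motion. The target $P_1$ is an invariant distribution. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, this means exactly that $\E_1\A_1g=0$ for smooth compactly supported $g$. We put
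\[
 \D(x,y)=-\ip{b_1(x)-b_1(y)}{x-y}-\|\sigma(x)-\sigma(y)\|_{\HS}^2,\qquad
 \mathsf R_\lambda=\lambda\int_0^\infty e^{-\lambda t}\mathsf P_t\dl t .
\]

\subsection{A test function from weak transport}\label{sec:test}

Fix $0<s<1$. For $x\in\R^d$ and a distribution $\mu$ with finite second moment and mean $\bar\mu$, let
\[
 c(x,\mu)=\int\|x-y\|^2\mu(\mathrm dy)-s\int\|y-\bar\mu\|^2\mu(\mathrm dy).
\]
Up to a dilation, the first lemma is the theorem of \cite{GJ}. We prove it in the form we need.

\begin{lemma}\label{lem:weak}
Let $\nu$ and $Q$ have finite second moments. There are a coupling $(X,Y)$ of $\nu$ and $Q$, a function $g$ with Lipschitz gradient, and $f\in L^1(Q)$, such that
\begin{enumerate}
\item[(a)] $\E[Y\mid X]=X+\nabla g(X)$, and $0\preceq\I_d+\nabla^2g\preceq s^{-1}\I_d$ almost everywhere;
\item[(b)] $\int f\dl\mu-g(x)\le\frac12c(x,\mu)$ for all $x$ and $\mu$; in particular $f\le g$;
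\item[(c)] almost surely, equality holds in (b) when $x=X$ and $\mu$ is the law of $Y$ given $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the coupling varies, the functions $\E[Y\mid X=\cdot\,]$ form a convex subset of $L^2(\nu)$. It is closed, because the couplings are weakly compact and $Y$ has a fixed integrable law. Choose the coupling for which $T=\E[Y\mid X]$ is nearest to $X/s$, and put $H=X-sT$. By the projection inequality, this coupling maximizes $\E\ip HY$, the function $X\mapsto H$ being held fixed. Every coupling of the law of $H$ with $Q$ lifts to a coupling of $\nu$ with $Q$. Hence $(H,Y)$ is optimal for the quadratic cost. By \cite[Theorems 2.9 and 2.12]{V03} there is a lower semicontinuous convex $\psi\in L^1(Q)$ with $\psi(Y)+\psi^*(H)=\ip HY$ almost surely.

The set $\partial\psi^*(H)$ is closed and convex, it contains $Y$, and $\psi$ is affine on it. Therefore $H\in\partial\psi(T)$ and $\psi(T)=\E[\psi(Y)\mid X]$. The function
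\[
 \varphi(x)=\sup_y\bigl\{\ip xy-\tfrac s2\|y\|^2-\psi(y)\bigr\}
\]
is convex with $s^{-1}$-Lipschitz gradient. At $x=X=H+sT$ the supremum is attained at $y=T$, so $\nabla\varphi(X)=T$. Let $g=\varphi-\frac12\|\cdot\|^2$ and $f=\frac{1-s}2\|\cdot\|^2-\psi$. Then (a) holds. Jensen's inequality gives
\[
 \varphi(x)\ge\ip x{\bar\mu}-\tfrac s2\|\bar\mu\|^2-\int\psi\dl\mu,
\]
which is (b), and we have just seen that equality holds in case (c).
\end{proof}

The next proposition takes the place of the Stein equation. Its last term will control the Hessian of $g$.

\begin{prop}\label{prop:key}
Let $\nu$ have a density. Suppose either that $\lambda=0$ and $Q$ is invariant, or that $\lambda>0$ and $Q=\nu\mathsf R_\lambda$. Assume that $\nu$ and $Q$ have finite second moments, and take $X,Y,g$ from Lemma \ref{lem:weak}. Let $Y'$ be a conditionally independent copy of $Y$ given $X$, and put
\[
 R=\bigl(\I_d+\nabla^2g(X)\bigr)\sigma(X)-\E[\sigma(Y)\mid X].
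\]
Then
\[
 \E\A_1g(X)\ge\tfrac{\lambda(1-s)}2\|X-Y\|_2^2+\E\D(X,Y)-\tfrac s2\E\D(Y,Y')+s\|R\|_2^2 .
\]
\end{prop}

\begin{proof}
Let $\mathbb B$ be independent of $(X,Y,Y')$, and let $Y_t,Y_t'$ solve \eqref{eq:sde} from $Y,Y'$ with this same Brownian motion. Put
\[
 \alpha=\sigma(X)-sR,\qquad X_t=X+tb_1(X)+\sqrt2\,\alpha\mathbb B_t,\qquad
 C(t)=\|X_t-Y_t\|_2^2-\tfrac s2\|Y_t-Y_t'\|_2^2 .
\]
Given $(X,\mathbb B)$, the point $X_t$ is fixed, and $Y_t,Y_t'$ are independent with the same law. So (b) and (c) give
\begin{equation}\label{eq:dual}
 \E f(Y_t)-\E g(X_t)\le\tfrac12C(t),\quad\text{with equality at }t=0 .
\end{equation}
In both cases of the proposition, $Q=e^{-\lambda t}Q\mathsf P_t+\lambda\int_0^te^{-\lambda r}\nu\mathsf P_r\dl r$. In particular $f(Y_t)$ is integrable. We have $f\le g$, the function $g$ is continuous with at most quadratic growth, and $\nu\mathsf P_r\to\nu$ in $\W_2$ as $r\downarrow0$. Thus
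\[
 \E f(Y)\le e^{-\lambda t}\E f(Y_t)+(1-e^{-\lambda t})\bigl(\E g(X)+o(1)\bigr),
\]
that is, $\E f(Y_t)\ge\E f(Y)+\frac12\lambda tC(0)+o(t)$. Inserting this in \eqref{eq:dual} yields
\begin{equation}\label{eq:deriv}
 \tfrac\lambda2C(0)\le\tfrac12C'(0)+\frac{\mathrm d}{\mathrm dt}\E g(X_t)\Big|_{t=0}.
\end{equation}

Both right derivatives exist. It\^o's formula gives
\[
 \tfrac12C'(0)=-\E\D(X,Y)+\tfrac s2\E\D(Y,Y')
 +\E\bigl[\|\alpha-\sigma(Y)\|_{\HS}^2-\|\sigma(X)-\sigma(Y)\|_{\HS}^2\bigr].
\]
Since $\nabla g$ is Lipschitz and $X$ has a density, $g$ almost surely has a second order Taylor expansion at $X$. By dominated convergence,
\[
 \frac{\mathrm d}{\mathrm dt}\E g(X_t)\Big|_{t=0}=\E\A_1g(X)+\E\ip{\alpha\alpha^T-\F_1(X)}{\nabla^2g(X)}_{\HS}.
\]
Substituting $\alpha=\sigma(X)-sR$, the last terms of these two displays add up to
\[
 -2s\|R\|_2^2+s^2\,\E\ip R{(\I_d+\nabla^2g(X))R}_{\HS}\le-s\|R\|_2^2 ,
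\]
by (a). As $C(0)\ge(1-s)\|X-Y\|_2^2$, the claim follows from \eqref{eq:deriv}.
\end{proof}

\subsection{Bounds for Lipschitz coefficients}\label{sec:bounds}

Let $(b_2,\F_2)$ be a Stein pair for $P_2$. Suppose that $\F_2-\F_1$ has the same symmetric part as $\Gamma\sigma^T$, for some $d\times m$ matrix field $\Gamma$, and that
\[
 B^2=\E_2\|b_2-b_1\|^2\quad\text{and}\quad S^2=\E_2\|\Gamma\|_{\HS}^2
\]
are finite. When $\F_1$ is invertible, the choice $\Gamma=(\F_2-\F_1)\F_1^{-1}\sigma$ gives the quantity $S$ of the Introduction.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $k\|x-y\|^2\le\D(x,y)\le K\|x-y\|^2$ for all $x,y$, where $k>0$, and that $P_1$ has a finite second moment. Then
\[
 \W_2(P_1,P_2)\le\frac{\sqrt{B^2+KS^2}+2\ell S}{k}.
\]
\item[(ii)] Let $q\in\{1,2\}$ and $\rho>0$. Suppose that $P_1$ has a finite moment of order $q$ and that
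\[
 \W_q(\delta_x\mathsf P_t,\delta_y\mathsf P_t)\le Ae^{-\rho t}\|x-y\|\qquad(x,y\in\R^d,\ t\ge0).
\]
Let $L\ge\max(\rho,\ell^2)$ be such that $|\D(x,y)|\le L\|x-y\|^2$ for all $x,y$. Then
\[
 \W_q(P_1,P_2)\le\frac{12A}\rho\bigl(B+2\sqrt L\,S\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_0\sim P_2$, let $Z$ be an independent standard normal vector, and put $X=X_0+\delta Z$ with $0<\delta\le1$. Apply Proposition \ref{prop:key} to the law $\nu$ of $X$, with $s$, $\lambda$ and $Q$ chosen below. Write
\[
 u=\|\nabla g(X)\|_2,\qquad v^2=\tfrac12\|Y-Y'\|_2^2,\qquad w^2=\|X-Y\|_2^2=u^2+v^2 .
\]
These quantities remain bounded as $\delta\downarrow0$. The function $\E g(\cdot+\delta Z)$ is smooth with bounded Hessian, so that
\[
 \E\bigl[\ip{b_2(X_0)}{\nabla g(X)}+\ip{\F_2(X_0)}{\nabla^2g(X)}_{\HS}\bigr]\le0 .
\]
Since $b_1$ and $\sigma$ are Lipschitz and $\|\nabla^2g\|_{\HS}\le\sqrt d/s$, evaluating them at $X_0$ instead of $X$ costs $O(\delta)$. The implied constant may depend on everything except $\delta$. Using $\ip{\Gamma\sigma^T}{\nabla^2g}_{\HS}=\ip\Gamma{(\nabla^2g)\sigma}_{\HS}$, we obtain
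\[
 \E\A_1g(X)\le Bu+S\|\nabla^2g(X)\sigma(X)\|_2+O(\delta).
\]
Now $\nabla^2g(X)\sigma(X)=R+\E[\sigma(Y)-\sigma(X)\mid X]$ has $L^2$ norm at most $\|R\|_2+\ell w$. Moreover $S\|R\|_2\le s\|R\|_2^2+S^2/(4s)$. Proposition \ref{prop:key} therefore gives
\begin{equation}\label{eq:master}
 \tfrac{\lambda(1-s)}2w^2+\E\D(X,Y)-\tfrac s2\E\D(Y,Y')\le Bu+\ell Sw+\frac{S^2}{4s}+O(\delta).
\end{equation}

For (i), take $\lambda=0$, $Q=P_1$ and $s=k/(2K)$. The left side of \eqref{eq:master} is at least $ku^2+\frac k2v^2$. With $Bu\le\frac k2u^2+B^2/(2k)$ we find
\[
 k^2w^2\le B^2+KS^2+2k\ell Sw+O(\delta).
\]
Solve for $w$, note that $w\ge\W_2(\nu,P_1)$, and let $\delta\downarrow0$.

For (ii), take $s=\frac12$, $\lambda=10L$ and $Q=\nu\mathsf R_\lambda$. By It\^o's formula, second moments grow at most like $e^{3Lt}$ along \eqref{eq:sde}, and squared distances between synchronously coupled solutions at most like $e^{2Lt}$ in mean. So $Q$ has a finite second moment, and $Q\to P_2\mathsf R_\lambda$ in $\W_2$ as $\delta\downarrow0$. The left side of \eqref{eq:master} is at least $(\frac52-1-\frac12)Lw^2=Lw^2$, and the right side is at most $(B+\sqrt LS)w+\frac12S^2+O(\delta)$. Hence
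\begin{equation}\label{eq:step}
 \W_2(P_2,P_2\mathsf R_\lambda)\le\frac{B+2\sqrt L\,S}{L}.
\end{equation}
The kernel $\mathsf R_\lambda^n$ is the average of $\mathsf P_t$ over a gamma distributed time. By convexity of $\W_q^q$, it multiplies distances in $\W_q$ by at most
\[
 A(1+q\rho/\lambda)^{-n/q}\le A(1+2\rho/\lambda)^{-n/2}.
\]
In particular $P_2\mathsf R_\lambda^n\to P_1$ in $\W_q$. The triangle inequality gives
\[
 \W_q(P_1,P_2)\le\sum_{n\ge0}\W_q(P_2\mathsf R_\lambda^n,P_2\mathsf R_\lambda^{n+1})
 \le A\Bigl(\frac\lambda\rho+\frac32\Bigr)\W_2(P_2,P_2\mathsf R_\lambda).
\]
Since $\lambda/\rho+3/2\le12L/\rho$, the claim follows from \eqref{eq:step}.
\end{proof}

\begin{rem}
The proof uses \eqref{eq:pair} only for gradient fields, so the weaker notion of Stein kernel in \cite{LNP} suffices. A boundary term as in \cite[Theorem 5.1]{MRRS} can also be carried along. If one only knows that $\E_2\A_2g\le\kappa$ for smooth $g$ with $\|\nabla^2g\|_{\rm op}\le1/s$, then $\kappa$ is added to the right side of \eqref{eq:master}.
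\end{rem}

\begin{example}[Stein kernel discrepancy]
Let $P_i$ have mean $m_i$ and Stein kernel $\boldsymbol\tau_i$, so that $b_i(x)=m_i-x$ and $\F_i=\boldsymbol\tau_i$. Suppose that $\boldsymbol\tau_1=\sigma\sigma^T$ is invertible and that $\ell<1$. Part (i) applies with $k=1-\ell^2$ and $K=1$. For every kernel $\boldsymbol\tau_2$,
\[
 \W_2(P_1,P_2)\le\frac{\sqrt{\|m_1-m_2\|^2+S^2}+2\ell S}{1-\ell^2},\qquad
 S^2=\E_2\|(\boldsymbol\tau_2-\boldsymbol\tau_1)\boldsymbol\tau_1^{-1/2}\|_{\HS}^2 .
\]
For the standard Gaussian target, $\ell=0$ and we recover the inequality of \cite{LNP}. Equality then holds when $P_2$ is a point mass and $\boldsymbol\tau_2=0$.
\end{example}

\begin{example}[Student targets]
The centred Student distribution with $n>2$ degrees of freedom and shape $\Sigma$ has the Stein kernel $\boldsymbol\tau_1(x)=(xx^T+n\Sigma)/(n-1)$, see \cite{MRRS}. Take for $\sigma(x)$ the $d\times(d+1)$ matrix $(n-1)^{-1/2}(x,\sqrt n\,\Sigma^{1/2})$. Then $\ell^2=1/(n-1)$ and $k=K=(n-2)/(n-1)$. For every centred $P_2$ with a Stein kernel, and with $S$ as above,
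\[
 \W_2(P_1,P_2)\le\Bigl(\sqrt{\frac{n-1}{n-2}}+\frac{2\sqrt{n-1}}{n-2}\Bigr)S .
\]
The constant is independent of $d$ and $\Sigma$, and tends to the Gaussian constant $1$ as $n\to\infty$.
\end{example}

\section{More about the score operator}\label{sec:score}

We now let $P_1$ have density $e^{-V}$ on an open convex set $\Omega$, where $V-\frac k2\|\cdot\|^2$ is convex for some $k\in\R$. We take $\F_1=\I_d$ and $b_1=-\nabla V$, where $\nabla V$ is any Borel choice of subgradient. We assume that $(b_2,\F_2)$ is a Stein pair for $P_2$ on $\Omega$, and that
\begin{equation}\label{eq:BS}
 \E_2\bigl[(1+\|x\|)\|\nabla V\|\bigr],\qquad B^2=\E_2\|b_2+\nabla V\|^2,\qquad S^2=\E_2\|\F_2-\I_d\|_{\HS}^2
\end{equation}
are finite. In this generality, second order Stein factors do not exist.

\begin{example}[Gaussian on a wedge]
Restrict the standard Gaussian on $\R^2$ to the wedge $0<\theta<\pi/a$, with $1<a<2$. Let $g=\chi(r)r^a\cos(a\theta)$ in polar coordinates, where $\chi$ is a smooth cut-off equal to $1$ near $0$. Then $g$ has zero normal derivative, and $\A_1g$ is Lipschitz, since it equals $-ag$ near $0$. But $\nabla^2g$ is unbounded.
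\end{example}

\subsection{Strongly log-concave targets}\label{sec:strong}

In Theorem \ref{th:main}(i), the upper bound $K$ served only to control $\E\D(Y,Y')$. For the score operator this term is controlled by the number of directions in which $Y$ is spread out given $X$. The following lemma makes this precise; its proof adapts the transport proof of the Pr\'ekopa--Leindler inequality \cite{McC}.

In the next two lemmas, $p=e^{-V}$ is a log-concave density, $\Omega_0=\{p>0\}$ is bounded and open, and $\sqrt p$ is Lipschitz on $\R^d$. Then $J=\E_p\|\nabla V\|^2$ is finite, and integration by parts produces no boundary terms.

\begin{lemma}\label{lem:rank}
Let $Y$ have density $e^{-U}p$, where $U\colon\R^d\to\R$ is convex. Let $\Pi$ be the orthogonal projection onto a subspace of codimension $r$. Then
\[
 \E\ip{\nabla V(Y)}{Y-\E Y}\le r+\|\nabla V(Y)\|_2\,\|\Pi(Y-\E Y)\|_2 .
\]
\end{lemma}

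\begin{proof}
Write $Y=(W,Z)\in\R^r\times\R^{d-r}$, with $Z=\Pi Y$. Let $W'$ be a copy of $W$ independent of $Y$. Given $(W,W')=(w,w')$, couple the laws of $Z$ given $W=w$ and of $Z$ given $W=w'$ optimally for the quadratic cost; this can be done measurably \cite[Corollary 5.22]{V09}. This defines $Y'=(W',Z')$ with the law of $Y$. Put $Y_t=(1-t)Y+tY'=(W_t,Z_t)$ for $0<t<1$.

Let $\mathsf h$ denote differential entropy, which is finite for $Y$ and $W$ because their densities and supports are bounded. Entropy is concave along displacement interpolation \cite{McC}, so $\mathsf h(Z_t\mid W,W')\ge\mathsf h(Z\mid W)$. Also $\mathsf h(W_t\mid W')=\mathsf h(W)+r\log(1-t)$. The chain rule and Gibbs' inequality give
\[
 \E(U+V)(Y_t)\ge\mathsf h(Y_t\mid W')\ge\mathsf h(Y)+r\log(1-t)=\E(U+V)(Y)+r\log(1-t).
\]
By convexity $\E U(Y_t)\le\E U(Y)$, and hence $\E V(Y_t)-\E V(Y)\ge r\log(1-t)$. Divide by $t$ and let $t\downarrow0$. Monotone convergence yields $\E\ip{\nabla V(Y)}{Y-Y'}\le r$.

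It remains to add $\E\ip{\nabla V(Y)}{Y'-\E Y}$. The first $r$ coordinates contribute zero, as $W'$ is independent of $Y$. The others are bounded by the Cauchy--Schwarz inequality.
\end{proof}

To obtain conditional laws of this form we regularize the weak transport problem by entropy; see \cite{BPRS} for the general theory of such problems. The Cram\'er--Rao inequality was applied to entropic potentials in \cite{CP}. Let $\Phi(G)=\Tr G-\frac14\|G\|_{\HS}^2$.

\begin{lemma}\label{lem:ent}
For each $\varepsilon>0$ there is $M<\infty$ with the following property. For every finitely supported $\nu$ there are a coupling $(X,Y)$ of $\nu$ and $p$ and a smooth $g\colon\R^d\to\R$ such that
\begin{enumerate}
\item[(a)] $-\I_d\preceq\nabla^2g\preceq2\I_d$, and $\nabla^2g$ is $M$-Lipschitz;
\item[(b)] $x+\nabla g(x)\in\Omega_0$ for all $x$, and $\E[Y\mid X]=X+\nabla g(X)$;
\item[(c)] $\E\ip{\nabla V(Y)}{Y-X}\le\E\Phi(\nabla^2g(X))+\varepsilon$.
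\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\sum_iw_i\delta_{x_i}$, with $w_i>0$ and distinct $x_i$, and fix $\eta>0$. For $h_i\in\R^d$ and $c_i\in\R$ let
\[
 v(y)=\eta\log\sum_iw_i\exp\frac{\ip{h_i}y-c_i}\eta ,
\]
and maximize
\[
 \sum_iw_i\bigl(3\ip{h_i}{x_i}-\tfrac32\|h_i\|^2-c_i\bigr)-\E_pv .
\]
This expression is unchanged when a constant is added to all $c_i$. If $\min_ic_i=c_j=0$, then $v(y)\ge\eta\log w_j+\ip{h_j}y$. So the expression tends to $-\infty$ at infinity under this normalization, and the maximum is attained.

Let $Y\sim p$. Given $Y$, choose the index $i$ with probability $w_i\exp((\ip{h_i}Y-c_i-v(Y))/\eta)$, and set $X=x_i$, $H=h_i$. The first order conditions say that $X\sim\nu$ and that
\begin{equation}\label{eq:XH}
 X=H+\tfrac13T,\qquad T=\E[Y\mid X].
\end{equation}

Let $\mu_h$ have density proportional to $\exp((\ip hy-v(y))/\eta)p(y)$, and let $\Lambda(h)$ be $\eta$ times the logarithm of its normalizing constant. The law of $Y$ given $X$ is $\mu_H$. The gradient $\nabla\Lambda(h)\in\Omega_0$ is the mean of $\mu_h$, and $\nabla^2\Lambda(h)=\Cov(\mu_h)/\eta$. Put
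\[
 g=\|\cdot\|^2-3\bigl(\tfrac12\|\cdot\|^2+\tfrac13\Lambda\bigr)^* .
\]
If $x=h+\frac13\nabla\Lambda(h)$, then
\[
 x+\nabla g(x)=\nabla\Lambda(h),\qquad 2\I_d-\nabla^2g(x)=9\bigl(3\I_d+\nabla^2\Lambda(h)\bigr)^{-1}.
\]
The map $x\mapsto h$ is 1-Lipschitz. The third derivatives of $\Lambda$ are third central moments divided by $\eta^2$, so they are bounded in terms of $\eta$ and $\Omega_0$. This proves (a) and (b).

For (c), let $N=\nabla^2\Lambda(H)$, with eigenvalues $n_1,\dots,n_d>0$. We bound separately the contributions of the two terms in \eqref{eq:XH} to $\E\ip X{\nabla V(Y)}$. Since $\nabla v(Y)=\E[H\mid Y]$ and $\nabla^2v(Y)=\Cov(H\mid Y)/\eta$, integration by parts gives
\[
 \E\ip H{\nabla V(Y)}=\E\Delta v(Y)=\eta^{-1}\|H-\nabla v(Y)\|_2^2 .
\]
The score of $\mu_H$ at $Y$ is $\xi=(H-\nabla v(Y))/\eta-\nabla V(Y)$, and its two terms are orthogonal in $L^2$. The Cram\'er--Rao inequality gives $\E[\|\xi\|^2\mid X]\ge\Tr(\eta N)^{-1}$. Hence
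\begin{equation}\label{eq:first}
 \E\ip H{\nabla V(Y)}=\eta\|\xi\|_2^2-\eta J\ge\E\sum_jn_j^{-1}-\eta J .
\end{equation}
Next apply Lemma \ref{lem:rank} to $\mu_H$, with $\Pi$ the projection onto the eigenvectors of $N$ for which $n_j\le25$. As $\E\ip Y{\nabla V(Y)}=d$, we get
\begin{equation}\label{eq:second}
 \E\ip T{\nabla V(Y)}=d-\E\ip{Y-T}{\nabla V(Y)}\ge\E\sum_j\mathbf 1_{\{n_j\le25\}}-5\sqrt{d\eta J}.
\end{equation}
For all $n>0$,
\[
 \frac1n+\frac13\mathbf 1_{\{n\le25\}}\ge\frac{81}{4(3+n)^2}.
\]
This is clear for $n>25$. For $n\le25$ it reads $4(3+n)^3\ge243n$, the arithmetic-geometric mean inequality for $\frac32,\frac32,n$. Combining \eqref{eq:XH}--\eqref{eq:second} gives
\[
 \E\ip X{\nabla V(Y)}\ge\tfrac14\|2\I_d-\nabla^2g(X)\|_2^2-\eta J-\tfrac53\sqrt{d\eta J}.
\]
Since $\frac14\|2\I_d-G\|_{\HS}^2=d-\Phi(G)$, this is (c) for small $\eta$. The choice of $\eta$, and hence $M$, does not depend on $\nu$.
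\end{proof}

We return to the general potential $V$.

\begin{prop}\label{prop:strong}
If $k>0$, then $\W_2(P_1,P_2)\le B/k+S/\sqrt k$.
\end{prop}

\begin{proof}
Let $C_n$ be compact sets increasing to $\Omega$, and let $x_0\in C_1$. Choose a bounded open convex $\Omega_n\supset C_n$ with closure in $\Omega$. Let $\phi_n=\min(1,a_n\operatorname{dist}(\cdot,\Omega_n^c))$, with $a_n$ so large that $\phi_n=1$ near $C_n$. The density $e^{-V_n}$ proportional to $\phi_n^2e^{-V}$ satisfies the assumptions of Lemma \ref{lem:ent}, and converges to $P_1$ in $\W_2$. Moreover $V_n-\frac k2\|\cdot\|^2$ is convex, and $V_n-V$ is constant near $C_n$.

Let $X\sim P_2$. Put $X_n=X$ if $X\in C_n$, and $X_n=x_0$ otherwise. Apply Lemma \ref{lem:ent}, with $\varepsilon=1/n$, to a finitely valued function $X_n^\delta$ of $X_n$ such that $\|X_n^\delta-X_n\|\le\delta$. This gives $g_n$ and $Y_n$, which we take conditionally independent of $X$ given $X_n^\delta$. Set $w_n=\|Y_n-X_n\|_2$.

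Now $\nabla V$ is bounded on $C_n$, $\nabla V_n(Y_n)$ is integrable, and $M$ does not depend on $\delta$. So replacing $X_n^\delta$ by $X_n$ in (b) and (c) costs $O(\delta)$ for fixed $n$. For $\delta$ small enough, strong convexity gives
\begin{align*}
 kw_n^2&\le\E\ip{\nabla V_n(Y_n)-\nabla V(X_n)}{Y_n-X_n}\\
 &\le\E\bigl[\A_1g_n(X_n)-\tfrac14\|\nabla^2g_n(X_n)\|_{\HS}^2\bigr]+2/n ,
\end{align*}
and also $\|\nabla g_n(X_n)\|_2\le w_n+1/n$.

The $w_n$ are bounded, so along a subsequence $w_n\to w\ge\W_2(P_1,P_2)$. As $\nabla g_n$ is 2-Lipschitz, it also follows that $\|\nabla g_n(x)\|\le C(1+\|x\|)$ uniformly in $n$. By \eqref{eq:BS} and dominated convergence, we may replace $X_n$ by $X$ in the last line of the display and in the gradient bound, with errors tending to zero.

By (b), $\nabla g_n$ is inward, so $\E_2\A_2g_n\le0$. Pointwise,
\[
 (\A_1-\A_2)g_n\le\|b_2+\nabla V\|\,\|\nabla g_n\|+\|\F_2-\I_d\|_{\HS}^2+\tfrac14\|\nabla^2g_n\|_{\HS}^2 .
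\]
In the limit $kw^2\le Bw+S^2$, and the claim follows.
\end{proof}

Both constants are attained for $P_1=\mathcal N(0,\I_d/k)$: the first when $P_2$ is a translate of $P_1$, the second when $P_2=\delta_0$.

\subsection{Bounds under a log-Sobolev or Poincar\'e condition}\label{sec:loc}

Let $C_P$ and $C_{\LS}$ be the best constants in
\[
 \Var_{P_1}f\le C_P\,\E_1\|\nabla f\|^2,\qquad \operatorname{Ent}_{P_1}f^2\le2C_{\LS}\,\E_1\|\nabla f\|^2 ,
\]
and put $k_-=\max(-k,0)$. We reduce to Proposition \ref{prop:strong} by conditioning on a Gaussian observation, as in stochastic localization \cite{El} and the proximal sampler \cite{CCSW}.

\begin{lemma}\label{lem:loc}
Let $t>k_-$ and $\Delta_t=(B+\sqrt t\,S)/(k+t)+S/\sqrt{k+t}$. There is a distribution $Q=qP_1$ such that
\[
 \W_2(P_2,Q)\le\Delta_t,\qquad \operatorname{Ent}_{P_1}q\le\tfrac12C_{\LS}t^2\Delta_t^2,\qquad
 \E_1(\sqrt q-1)^2\le\tfrac12C_Pt^2\Delta_t^2 .
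\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the density of $\mathcal N(0,\I_d/t)$. Put $m_i=P_i*\gamma$ and $P_i^z(\mathrm dx)=\gamma(x-z)P_i(\mathrm dx)/m_i(z)$. Up to a constant, the potential of $P_1^z$ is $V+\frac t2\|\cdot-z\|^2$, which is $(k+t)$-strongly convex. By \eqref{eq:weight}, $(b_2-t\F_2(x-z),\F_2)$ is a Stein pair for $P_2^z$. The difference of the drifts is
\[
 b_2+\nabla V+t(\I_d-\F_2)(x-z).
\]
When $z\sim m_2$ and $x\sim P_2^z$, the point $x$ has law $P_2$ and $z-x$ is independent of $x$ with density $\gamma$. The mean square of the difference of drifts is therefore $B^2+tS^2$. Proposition \ref{prop:strong} and Minkowski's inequality give
\begin{equation}\label{eq:avg}
 \int\W_2^2(P_1^z,P_2^z)\,m_2(z)\dl z\le\Delta_t^2 .
\end{equation}
Let $Q=\int P_1^z\,m_2(z)\dl z$. The first claim follows from \eqref{eq:avg} and convexity of $\W_2^2$.

We have $q=\gamma*r$, where $r=m_2/m_1$. Since $\nabla\log r(z)$ is $t$ times the difference of the means of $P_2^z$ and $P_1^z$, \eqref{eq:avg} gives $\int\|\nabla\log r\|^2m_2\le t^2\Delta_t^2$. Put $r_n=\min(r,n)$ and $q_n=\gamma*r_n$. As $\int\|\nabla r_n\|m_1<\infty$, we have $\nabla q_n=\gamma*\nabla r_n$ almost everywhere under $P_1$. By the Cauchy--Schwarz inequality,
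\[
 4\,\E_1\|\nabla\sqrt{q_n}\|^2\le\int\frac{\|\nabla r_n\|^2}{r_n}\,m_1\le t^2\Delta_t^2 .
\]
Apply the two functional inequalities to $\sqrt{q_n}$ and let $n\to\infty$. Finally, $\E_1(\sqrt q-1)^2\le2\Var_{P_1}\sqrt q$.
\end{proof}

\begin{theorem}\label{th:score}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k\in\R$, if $C_{\LS}<\infty$, then
\[
 \W_2(P_1,P_2)\le4C_{\LS}B+7\sqrt{C_{\LS}(1+2k_-C_{\LS})}\;S .
\]
\item[(ii)] If $P_1$ is log-concave and $b_2=-\nabla V$, then, with $C$ a universal constant,
\[
 \W_1(P_1,P_2)\le C\sqrt{C_P}\,(S+S^2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The log-Sobolev inequality implies $\W_2^2(Q,P_1)\le2C_{\LS}\operatorname{Ent}_{P_1}q$, see \cite{OV,BGL}. So Lemma \ref{lem:loc} gives $\W_2(P_1,P_2)\le(1+C_{\LS}t)\Delta_t$. Take $t=2k_-+1/C_{\LS}$. Then $k+t\ge t/2$, so that $\Delta_t\le2B/t+(2+\sqrt2)S/\sqrt t$. Also $1+C_{\LS}t\le2C_{\LS}t$, and the bound follows.

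(ii) We take $k=0$, and by a dilation we may assume $C_P=1$. Let $\phi$ be $\mathcal C^1$ and 1-Lipschitz with $\E_1\phi=0$, so that $\E_1\phi^2\le1$. It suffices to bound $\E_2\phi$ from above. Letters $C$ denote universal constants.

First consider any distribution $P'$ carried by $\{\phi\ge R\}$, where $R\ge8$, which has a Stein pair as in \eqref{eq:BS} with discrepancies $B',S'$. Apply Lemma \ref{lem:loc} to $P'$ with $t=1/R$, and put $\theta=t\Delta_t=B'+2S'/\sqrt R$. Markov's inequality gives $Q(\phi<R/2)\le4\theta^2$. The total variation distance between $Q$ and $P_1$ is at most $(\E_1(\sqrt q-1)^2)^{1/2}\le\theta$, so $Q(\phi\ge R/2)\le4/R^2+\theta$. Thus $15/16\le\theta+4\theta^2$, that is, $\theta\ge3/8$. It follows that
\begin{equation}\label{eq:far}
 1\le15B'^2+60S'^2/R .
\end{equation}

Let $\chi\colon\R\to[0,1]$ be smooth, vanishing outside $[1,8]$, equal to $1$ on $[2,4]$, and with $|\chi'|\le2$. Put $\zeta=\chi(\phi/R)$. If $\E_2\zeta^2>0$, apply \eqref{eq:far} to $P'=\zeta^2P_2/\E_2\zeta^2$. By \eqref{eq:weight}, its difference of drifts is $2\F_2\nabla\zeta/\zeta$. Since $\|\nabla\zeta\|\le2/R$ and $\|\F_2\|_{\rm op}^2\le2+2\|\F_2-\I_d\|_{\HS}^2$, multiplying by $R\,\E_2\zeta^2$ gives
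\[
 R\,P_2(2R\le\phi\le4R)\le\frac CR+C\,\E_2\bigl[\|\F_2-\I_d\|_{\HS}^2\,;\,R\le\phi\le8R\bigr].
\]
This is trivially true if $\E_2\zeta^2=0$. Summing over $R=2^jR_0$, $j\ge0$, we obtain for all $R_0\ge8$
\begin{equation}\label{eq:tail}
 \E_2[\phi\,;\,\phi\ge2R_0]\le C(S^2+1/R_0).
\end{equation}

Now let $\phi_0$ be $\phi$ truncated to $[-2R_0,2R_0]$, and apply Lemma \ref{lem:loc} to $P_2$ with $t=1$, so that $\Delta_1=2S$. Write $q=1+2(\sqrt q-1)+(\sqrt q-1)^2$, and note that $|\E_1\phi_0|\le1/(8R_0)$. Then
\[
 \E_2\phi_0\le2S+\E_1[\phi_0q]\le2S+\frac1{8R_0}+4S+8R_0S^2 .
\]
Add \eqref{eq:tail} and choose $R_0=8\max(1,1/S)$, or let $R_0\to\infty$ if $S=0$.
\end{proof}

\begin{rem}
For smooth $V$ on $\R^d$, the log-Sobolev assumption in (i) is necessary. Indeed, with $\F_2=\I_d$ the quantity $B^2$ is the relative Fisher information, and a bound $\W_2\le CB$ implies a log-Sobolev inequality through the HWI inequality \cite{OV}. In (ii), the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite[Theorem 1.1]{BKL} shows that $C_P$ is at most a universal multiple of $\|\Cov P_1\|_{\rm op}$. Thus $\W_1\le C(S+S^2)$ for every isotropic log-concave target.
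\end{rem}

\begin{example}[The quadratic term is needed]\label{ex:sharp}
On $\Omega=\{(t,z)\in\R\times\R^n:3n/4<t<2n\}$, let $P_1$ have the convex potential $V=t+n\|z\|^2/(2t)$, up to a constant. The potential of the marginal of $t$ has derivative $1-n/(2t)\ge1/3$. Hence $\E_1t\le3n/4+3$, and by Hardy's inequality this marginal has Poincar\'e constant at most $36$. Given $t$, the vector $z$ is $\mathcal N(0,(t/n)\I_n)$, with Poincar\'e constant at most $2$. Moreover
\[
 \Bigl(\frac{\mathrm d}{\mathrm dt}\E_1[f\mid t]\Bigr)^2
 =\Bigl(\E_1\Bigl[\partial_tf+\frac{\ip z{\nabla_zf}}{2t}\Bigm|t\Bigr]\Bigr)^2\le\tfrac43\,\E_1\bigl[\|\nabla f\|^2\mid t\bigr].
\]
Decomposing the variance gives $C_P\le50$ for all $n$.

Let $P_2=\delta_n\otimes\mathcal N(0,2\I_n)$. On its support, $\nabla V=(1-\|z\|^2/(2n),\,z)$. Gaussian integration by parts shows that
\[
 b_2=-\nabla V,\qquad \F_2=\begin{pmatrix}0&-z^T/n\\0&2\I_n\end{pmatrix}
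\]
is a Stein pair. Here $S^2=n+1+2/n$, whereas $\W_1(P_1,P_2)\ge n/4-3$. So the order $S^2$ in Theorem \ref{th:score}(ii) is attained, and no dimension-free bound linear in $\sqrt{C_P}\,S$ holds for all log-concave targets.
\end{example}

\begin{rem}
Theorem \ref{th:main}(i) and Proposition \ref{prop:strong} suggest that the upper bound $K$ might be unnecessary for every contractive diffusion. We have removed it only for the score operator, because Lemma \ref{lem:rank} uses that the drift is the score of the target. The general case is left open.
\end{rem}

\end{document}
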